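# Symmetry-Enforced Intermediate Mobility in Quantum Brownian Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a particle with Ohmic dissipation on a $D$ dimensional lattice. Yi and Kane predicted that on the honeycomb lattice and its generalizations the zero temperature mobility $\mu$ lies strictly between 0 and 1 in a window of friction. Away from the edges of the window and one Kondo point, this has rested on interpolation and numerics. We prove it across the whole window in every odd dimension $D\ge3$, beginning with the diamond lattice. The bare model has weak tunneling or a weak potential, according to the friction. For odd $D\ge11$ we prove that the phase extends beyond the window. The proof gives a criterion for any space group. The impurity entropy decreases on cooling, while free motion and localization each require a minimum entropy fixed by the lattice.

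---

Ohmic friction can stop a quantum particle from moving through a periodic potential [1,2]. In one dimension the change is abrupt. The zero temperature mobility $\mu$, in units of its value without the potential, jumps from 1 to 0. The same model describes a barrier in a Luttinger liquid, where $\mu$ measures the conductance [3].

Higher dimensions allow a third possibility. Yi and Kane [4] observed that on generalized honeycomb lattices there is a window of friction in which weak tunneling and a weak potential are both relevant. They inferred a phase with $0<\mu<1$ and studied it by expansions at the two edges. At one interior point they computed $\mu$ from the Kondo model with $N=D+1$ channels, and Affleck, Oshikawa and Saleur later constructed the boundary state there [5]. Yi conjectured that one line of fixed points joins the edges, and found perturbatively that it overshoots the window for $N\ge5$ [6]. Functional renormalization [7] and Monte Carlo [8] calculations support this picture. However, instability of the two limits does not establish it. A flow could return to its starting limit, reach the other with the relevant coupling equal to zero, or localize elsewhere in the unit cell.

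In this paper we exclude these possibilities for all even $N\ge4$, without assuming that the flow reaches a fixed point. We adapt the $g$ theorem [9] to the models with a cutoff, and show that $\mu\to0$ and $\mu\to1$ each force a sharp lower bound on the entropy. General lower bounds on boundary entropy were obtained in Ref. [10]. Ours depend on the mobility and on the space group, whose role resembles that in filling constraints for non symmorphic crystals [11].

We set the short time cutoff to one and absorb the friction into the unit of length. With $\omega_n=2\pi n/\beta$ and ${\bf r}(\tau)=\sum_n{\bf r}_ne^{i\omega_n\tau}$, the Gaussian action and the mobility are

$$
S_0=\pi\beta\sum_n b_n|{\bf r}_n|^2\equiv\tfrac12({\bf r},B{\bf r}),\qquad
\mu_n=\frac{2\pi\beta}{D}\,b_n\langle|{\bf r}_n|^2\rangle , \tag{1}
$$

where $b_n=b(\omega_n)$ and $n\ge1$ in $\mu_n$. We treat both forms of the problem used in Ref. [4].

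In the *potential model* $b=|\omega|(1+|\omega|)$, so that the cutoff is the particle's mass. The potential $V$ is a finite sum of harmonics and $Z=\Omega\langle e^{-v\int V}\rangle_0$. Here $\Omega$ is the volume of a cell of the translation lattice $\Lambda$, and ${\bf r}_0$ is uniform over the cell.

In the *hopping model* $b=|\omega|/(1+|\omega|)$. The particle jumps with amplitude $t>0$ along the bonds of a periodic graph, whose bond vectors generate a lattice. $Z$ sums $t^{\text{number of jumps}}e^{-S_0}$ over closed paths starting in one cell.

Expansion in the coupling shows that both partition functions have the form

$$
Z=Z_*\Big\langle{\rm tr}\,{\cal T}e^{\lambda\int_0^\beta W({\bf x}(\tau))d\tau}\Big\rangle_0,\qquad
W({\bf x})=\sum_{\bf q}W_{\bf q}e^{2\pi i{\bf q}\cdot{\bf x}}, \tag{2}
$$

where ${\bf x}$ is Gaussian with kernel $|\omega|(1+|\omega|)$ and $W$ is a Hermitian $m\times m$ matrix. In the potential model $W=-V$, $m=1$, $\lambda=v$ and $Z_*=\Omega$. In the hopping model $W_{\bf q}$ is the matrix of jumps by ${\bf q}$ among the $m$ sites of a cell, $\lambda=t$ and $Z_*=1$.

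Let the model be invariant under a space group ${\cal G}$, and let $m_*$ be the smallest number of points per cell in an orbit of ${\cal G}$. We use the second Rényi entropy

$$
\sigma(\beta)=\ln\big[Z(\beta)^2/Z(2\beta)\big]. \tag{3}
$$

Our two general results are the following.

**(A)** *At any coupling $\sigma(\beta)$ has a finite limit $\sigma_\infty$, and $\sigma_\infty\le\sigma(\beta)+\pi D/3\beta$ for every $\beta$. If $\sigma_\infty<\ln m_*$, there is a $\delta>0$ such that $\mu_n\ge\delta$ whenever $\omega_n\le\delta$, at all temperatures. If $\sigma_\infty<\ln\Omega$, the same holds for $1-\mu_n$.*

**(B)** *Suppose that every ${\bf q}$ in (2) has $|{\bf q}|^2=\Delta$ with $1/2<\Delta<1$, and that $|{\bf q}+{\bf q}'|^2\ge\Delta$ unless ${\bf q}+{\bf q}'=0$. Suppose also that $\sum_{\bf q}W_{\bf q}W_{-{\bf q}}=w\mathbb 1$ with $w>0$, and that odd orders in $\lambda$ vanish. Then $\sigma_\infty<\ln(Z_*m)$ for all sufficiently small $\lambda>0$.*

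Since (A) is uniform in temperature, it covers the limit $T\to0$ followed by $\omega\to0$ that defines $\mu$ in Ref. [4].

To apply these results, let $\boldsymbol\epsilon_1,\dots,\boldsymbol\epsilon_N$ be vectors in $D=N-1$ dimensions with $\boldsymbol\epsilon_i\cdot\boldsymbol\epsilon_j=\delta_{ij}-1/N$. The generalized honeycomb lattice has bonds ${\bf R}_j=\boldsymbol\epsilon_j/\sqrt{2g}$, where $g$ is the inverse friction of Ref. [4]. The differences ${\bf R}_i-{\bf R}_j$ generate $\Lambda$, and the sites are $\Lambda\cup({\bf R}_1+\Lambda)$. With ${\bf G}_j=\sqrt{2g}\,\boldsymbol\epsilon_j$,

$$
V=-\sum_j\cos\phi_j,\qquad \phi_j=2\pi{\bf G}_j\cdot{\bf r}+\frac\pi N,\qquad \Omega=\sqrt N\,(2g)^{-D/2}. \tag{4}
$$

The case $N=4$ is the diamond lattice. Define

$$
g_-=\frac{N-1}{2N},\qquad g_+=\frac{N}{2(N-1)},\qquad g_0=\frac12\Big(\frac N4\Big)^{1/(N-1)} . \tag{5}
$$

Then $|{\bf R}_j|^2=g_-/g$ and $|{\bf G}_j|^2=g/g_+$, so the window of Yi and Kane is $g_-<g<g_+$. At $g=g_0$ the cell volume is 2.

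**(C)** *Let $N\ge4$ be even. Take the hopping model with $g_-<g\le g_0$, or the potential model with $g_0\le g<g_+$. For every sufficiently small positive coupling there is a $\delta>0$ such that*

$$
\delta\le\mu_n\le1-\delta\quad\text{whenever }\omega_n\le\delta . \tag{6}
$$

The two ranges cover the window. For $N\ge12$ we have $N/4>e>[N/(N-1)]^{N-1}$, so $g_0>g_+$. The intermediate phase then persists where a weak potential is irrelevant.

To deduce (C), note that the $\phi_j$ modulo $2\pi$ label the points of a cell, subject to $\sum\phi_j=\pi$. The symmetries include permutations of the $\phi_j$ and the inversion $\phi_j\to-\phi_j$. A point fixed by all of them has every $\phi_j$ equal to 0, or every $\phi_j$ equal to $\pi$. For even $N$ this violates the constraint, so $m_*=2$.

The hypotheses of (B) also hold. In both ranges (5) gives $1/2<\Delta<1$, and the smallest nonzero $|{\bf q}+{\bf q}'|^2$ is $2\Delta(N-2)/(N-1)\ge\Delta$. We have $w=N$ for hopping and $w=N/2$ for the potential. Closed hopping paths have even length. A sum of vectors $\pm{\bf G}_j$ vanishes only if all $N$ net coefficients are equal, so it too has an even number of terms.

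Thus $\sigma_\infty<\ln2\le\ln\Omega$ in the first range, and $\sigma_\infty<\ln\Omega\le\ln2$ in the second. Both conditions in (A) are met, which proves (C).

We begin the proof of (A) with some operator inequalities. Harmonic oscillators tied to the particle generate any kernel $\int\omega^2(\omega^2+s^2)^{-1}d\varrho(s)$ with $\varrho\ge0$ [1]. The kernels $|\omega|$ and $|\omega|/(1+|\omega|)$ have $d\varrho=2ds/\pi$ and $2ds/[\pi(1+s^2)]$. We derive the inequalities for finitely many oscillators and then let the Riemann sums converge. This changes only Gaussian kernels, and the series in $\lambda$ converges uniformly.

For translation invariant operators, Tr is the trace per cell, an average of ordinary traces over the Brillouin zone. Hölder's inequality reads

$$
\Big|{\rm Tr}\,{\cal T}e^{-\int_0^\beta H(\tau)d\tau}\Big|\le\exp\int_0^\beta\frac{d\tau}{\beta}\ln{\rm Tr}\,e^{-\beta H(\tau)} . \tag{7}
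$$

Displacing the lattice by $-{\bf h}(\tau)$ multiplies $Z$ by

$$
\psi({\bf h})=\big\langle e^{({\bf h},B{\bf r})-\|{\bf h}\|^2/2}\big\rangle,\qquad \|{\bf h}\|^2=({\bf h},B{\bf h}).
$$

A constant displacement is a unitary transformation, so (7) gives Gaussian domination [12], $0<\psi\le1$. Hence $0\le\mu_n\le1$. Averaging over Gaussian ${\bf h}$, with $\xi=B^{1/2}{\bf r}$, gives

$$
\langle e^{(\xi,A\xi)/2}\rangle\le\det(1-A)^{-1/2},\qquad 0\le A<1. \tag{8}
$$

Also $|\psi({\bf h}+i{\bf h}')|\le e^{\|{\bf h}'\|^2/2}$. By Cauchy's formula, the first two derivatives of $\psi$ at real ${\bf h}$ are bounded in the norm $\|\cdot\|$, independently of $\beta$.

The quantities $b_n(1-\mu_n)$ and $\omega_n^2\mu_n/b_n$ are the second order responses to a displacement and to a vector potential of frequency $\omega_n$. Both vanish at $n=0$, so their spectral representations are positive superpositions of $\omega_n^2/(\omega_n^2+s^2)$. They therefore increase with $n$, and decrease after division by $n^2$. For $\omega_n,\omega_l\le1$ this gives

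$$
\mu_n\le2\Big(\frac nl+\frac ln\Big)\mu_l,\qquad 1-\mu_n\le2\Big(\frac nl+\frac ln\Big)(1-\mu_l). \tag{9}
$$

We next show that the entropy decreases. Friedan and Konechny derived this from Möbius invariance and reflection positivity [9]. We need a version for finite Möbius maps that includes the cutoff.

Put (2) on a circle of angle $\theta$, with a local time scale $\rho(\theta)>0$. The interaction is $\lambda\int\rho W\,d\theta$ and the Gaussian action is

$$
2\pi^2\sum_n|n|\,|{\bf x}_n|^2+\pi\int\rho^{-1}|\partial_\theta{\bf x}|^2d\theta . \tag{10}
$$

Call the resulting average $z[\rho]$. For the constant $\rho=y\equiv\beta/2\pi$ it equals $Z(\beta)/Z_*$. The first term of (10) is the energy of the harmonic extension of ${\bf x}$ to the disk, and is Möbius invariant. The Jacobian of a Möbius map is the Poisson kernel $P_\alpha=\sum_n\alpha^{|n|}e^{in\theta}$, with $0\le\alpha<1$. Thus $z[yP_\alpha]=z[y]$.

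For later use we insert the weight $\exp[-2\pi^2\epsilon\sum_nu(n)|{\bf x}_n|^2]$, where

$$
u(n)=\frac2\pi\Big(\int_0^1-\int_1^2\Big)\frac{n^2\,ds}{n^2+s^2}
$$

is positive for $n\ne0$ and is $O(n^{-2})$. This multiplies $z[\rho]$ by a factor $e^{Y[\rho]}$. For $|\epsilon|\le1$ the kernel $|n|+\epsilon u(n)$ still comes from oscillators. So (7) applies to $z_0ze^Y$, where $z_0$ is the partition function of the damped free particle:

$$
\ln z_0[\rho]=-\frac D2\Big[\ln\!\int\!\rho\,d\theta+\ln\det(1+K)\Big],\qquad
{\rm Tr}\,K=\sum_{n\ne0}\frac{a(n)}{n^2}\Big(\rho_0-\frac{|\rho_n|^2}{\rho_0}\Big). \tag{11}
$$

Here $K$ is the ratio of the two quadratic forms in (10) for one component, and $a(n)\to|n|$ is the regulated bath kernel. The divergent part of ${\rm Tr}\,K$ is linear in $\rho$ and cancels between the two sides of (7). The difference $\ln\det(1+K)-{\rm Tr}\,K$ has a finite limit, which depends only on the spectrum of $K$ and is therefore Möbius invariant.

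For $\rho=y$ the eigenvalues of $K$ are $y/|n|$. Up to a term linear in $y$, this gives $\ln z_0=F(\beta)+Dy\ln y$, where

$$
F(\beta)=D\ln\frac{\Gamma(1+y)}{\sqrt{2\pi y}\,(y/e)^y},\qquad 0<F<\frac{\pi D}{6\beta}.
$$

For $\rho=yP_\alpha$, the trace in (11) adds $-Dy\ln(1-\alpha^2)$. The angular average of $D\rho\ln\rho$ exceeds $Dy\ln y$ by exactly this amount. With $\Phi=\ln Z+F$, inequality (7) therefore becomes

$$
\Phi(\beta)+Y[yP_\alpha]\le\int\frac{d\theta}{2\pi}\Big\{\Phi\big(\beta P_\alpha(\theta)\big)+Y_c\big(yP_\alpha(\theta)\big)\Big\}, \tag{12}
$$

where $Y_c(y')$ is $Y$ for the constant function $y'$.

Set $\epsilon=0$ and expand to order $\alpha^2$. We find $\Phi''\ge0$, so $2\Phi(\beta)-\Phi(2\beta)$ is nonincreasing. It differs from $\sigma(\beta)$ by $2F(\beta)-F(2\beta)$, which gives the first inequality in (A).

To bound the entropy from below, replace the bath by a string of length $\ell$ whose far end is tied to a point ${\bf c}$ by a spring $\kappa$. This replaces $|\omega|$ by

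$$
a(\omega)=\omega\,\frac{\kappa+\omega\tanh\omega\ell}{\omega+\kappa\tanh\omega\ell}. \tag{13}
$$

The kernel $b$ becomes $b'=a+\omega^2$ in the potential model. In the hopping model it becomes $b'=a/(1+a)$, which describes a second spring between particle and string. The spectrum is now discrete, so the ordinary partition function obeys

$$
{\cal Z}(2\beta,{\bf c})\le{\cal Z}(\beta,{\bf c})^2 . \tag{14}
$$

Comparing the two path integrals gives

$$
{\cal Z}(\beta,{\bf c})={\cal K}(\beta)\,Z(\beta)\,\big\langle\varphi_\gamma({\bf r}_0-{\bf c})\,e^{-Q}\big\rangle, \tag{15}
$$

where $\gamma=\beta b'_0$ and

$$
\varphi_\gamma({\bf r})=\sum_{{\bf R}\in\Lambda}e^{-\pi\gamma|{\bf r}+{\bf R}|^2},\qquad Q=2\pi\beta\sum_{n\ge1}(b'_n-b_n)|{\bf r}_n|^2 .
$$

The factor ${\cal K}$ is Gaussian. Let ${\cal N}_p$ and ${\cal N}_f$ be the products $\prod_j(1-e^{-\beta s_j})^{-D}$ over the poles and the zeros of $b'(is)$, respectively. These are the normal frequencies with the particle pinned and free. Let ${\cal M}=\gamma^{-D/2}\prod_{n\ge1}(b_n/b'_n)^D$. Then ${\cal K}={\cal N}_p$ for hopping and ${\cal K}={\cal N}_f/{\cal M}$ for the potential.

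We take $\beta\to\infty$ at fixed $\ell/\beta$ and $\kappa\beta$. All three factors converge to their values for $b=|\omega|$ and $b'=a$, because the frequencies interlace and $b'-b$ decays exponentially. These values satisfy the determinant identity ${\cal M}=e^{-\beta E}{\cal N}_f/{\cal N}_p$, with $E$ depending only on $\ell$ and $\kappa$. It follows by factoring $a$ over its zeros and poles and applying Poisson summation, since $\ln(\omega^2+s^2)$ has Fourier transform $-e^{-s|\tau|}/|\tau|$. Factors $e^{-\beta E}$ cancel in (14). So in both models we may use ${\cal K}\to{\cal N}_p$ and ${\cal KM}\to{\cal N}_f$.

For the localized case choose $\kappa=\infty$. Then $a=\omega\coth\omega\ell$, $Q\ge0$ and $\gamma\to\beta/\ell$. Integrate (14) over ${\bf c}$ in a cell. Using $e^{-Q}\le1$ at $\beta$ and Jensen's inequality at $2\beta$, we obtain

$$
e^{\sigma(\beta)}\big\langle\varphi_{\gamma/2}({\bf r}_0-{\bf r}_0')\big\rangle_\beta\ge\frac{{\cal K}(2\beta)}{{\cal K}(\beta)^2}\,e^{-\langle Q\rangle_{2\beta}}, \tag{16}
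$$

where ${\bf r}_0'$ is an independent copy of ${\bf r}_0$. Here $\langle Q\rangle=D\sum_n(b'_n/b_n-1)\mu_n$, with coefficients that decay exponentially, uniformly in $\beta$. Since $\mu_n\le1$, (16) bounds $\sigma$ from below, and $\sigma_\infty$ is finite. Summing the differences $\Phi(\beta)/\beta-\Phi(2\beta)/2\beta$ over successive doublings, and using convexity, also gives a constant $e_0$ with

$$
\Phi(\beta)=-e_0\beta+\sigma_\infty+o(1). \tag{17}
$$

Suppose now that $\mu_1(2\beta)\to0$ along a sequence $\beta\to\infty$. By (9), every $\mu_n$ tends to zero, and so does $\langle Q\rangle_{2\beta}$. Then let $\beta/\ell\to\infty$, so that ${\cal N}_p\to1$.

The distribution of ${\bf r}_0'$ modulo $\Lambda$ is invariant under the finite group ${\cal G}/\Lambda$. At most a fraction $1/m_*$ of this group takes one given point to another. By compactness of the cell, the group average of $\varphi_{\gamma/2}({\bf r}_0-{\bf r}_0')$ is at most $1/m_*+o(1)$ as $\gamma\to\infty$, uniformly in both points. Thus (16) gives

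$$
\liminf_{\beta\to\infty}\mu_1=0\quad\Longrightarrow\quad\sigma_\infty\ge\ln m_* . \tag{18}
$$

For the free case, suppose that $\mu_1\to1$ along a sequence, so that every $\mu_n\to1$. We first show that $\psi({\bf h})\to1$ for each smooth function ${\bf h}$ of $\theta=2\pi\tau/\beta$. The argument is a Euclidean analogue of the Jost–Schroer theorem [13].

Let ${\bf h}_-$ and a source ${\bf J}$ with zero integral be smooth and supported on the lower half circle. Let $\boldsymbol\chi$ be smooth and supported on the upper half. Up to a bounded factor independent of $\boldsymbol\chi$, the quantity $\psi({\bf h}_-+B^{-1}{\bf J}+\boldsymbol\chi)$ is the expectation with source ${\bf J}$ and displacement ${\bf h}_-+\boldsymbol\chi$. This is a normalized trace of two operators, one for each half circle, and reflection takes each operator to its adjoint. If $\boldsymbol\chi^*$ is the mirror image of $\boldsymbol\chi$, the Cauchy–Schwarz inequality and $\psi\le1$ give

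$$
|\partial_{\boldsymbol\chi}\psi({\bf h}_-+B^{-1}{\bf J})|^2\le C\,|\partial_{\boldsymbol\chi}\partial_{\boldsymbol\chi^*}\psi(0)|\le C'\beta\sum_nb_n(1-\mu_{|n|})|\boldsymbol\chi_n|^2\to0 . \tag{19}
$$

Here ${\bf J}\,d\tau$ is held fixed as a measure in $\theta$.

In the limit $\|{\bf h}\|^2\to4\pi^2\sum|n||{\bf h}_n|^2$, and the functions ${\bf h}_-+B^{-1}{\bf J}$ are dense in this norm. Indeed, a function orthogonal to all of them is constant on the lower arc, and its harmonic extension has zero normal derivative there. It is therefore constant everywhere.

The bound on second derivatives of $\psi$ now gives $\partial_{\boldsymbol\chi}\psi({\bf h})\to0$ for every smooth ${\bf h}$. Rotations and a partition of unity remove the restriction on the support of $\boldsymbol\chi$. Integrating along the segment from 0 to ${\bf h}$ gives $\psi({\bf h})\to1$.

Now choose $\kappa\beta<\pi$ in (13). Then $b'_n\le b_n$ for $n\ne0$ on both circles, and a Gaussian transformation gives

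$$
\langle e^{-Q}\rangle=\prod_{n\ge1}(b_n/b'_n)^D\;\overline{\psi({\bf h})},
$$

where the bar averages over ${\bf h}$ with covariance $1/B'-1/B$ on the nonzero modes. Poisson summation gives $\varphi_\gamma=\gamma^{-D/2}\Omega^{-1}[1+O(e^{-c_0/\gamma})]$ with $c_0>0$, and $\gamma\le\kappa\beta$. Hence

$$
{\cal Z}={\cal KM}\,\frac Z\Omega\;\overline\psi\;\big[1+O(e^{-c_0/\kappa\beta})\big]. \tag{20}
$$

Place our sequence at $2\beta$. There $\overline\psi\to1$, since $\psi$ is uniformly Lipschitz and the variances of the modes of ${\bf h}$ decay exponentially. At $\beta$ we use $\overline\psi\le1$. The zeros of $a(is)$ satisfy $s\tan s\ell=\kappa$, so ${\cal N}_f\to1$ when $\beta/\ell\to\infty$ at fixed $\kappa\beta$. Letting $\kappa\beta\to0$ last, (14) gives

$$
\limsup_{\beta\to\infty}\mu_1=1\quad\Longrightarrow\quad\sigma_\infty\ge\ln\Omega . \tag{21}
$$

It remains to pass from the lowest Matsubara frequency to all low frequencies. Consider any sequence of pairs $(l,\beta)$ with $\omega_l\to0$, and put $1-\alpha^2=1/l$ in (12). Then $\beta P_\alpha\ge\pi/2\omega_l\to\infty$. Since $P_\alpha$ has mean one, (17) shows that the $\Phi$ terms cancel up to $o(1)$.

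To expand $Y[yP_\alpha]$, undo the Möbius map. In the potential model the inserted weight becomes $e^{-\epsilon(\xi,A\xi)/2}$, with $A\ge0$ and ${\rm Tr}\,A\le2D\sum_{p\ge1}u(p)/p$. In the hopping model, integrating out ${\bf x}$ turns it into

$$
\det(1+\epsilon A)^{-1/2}\exp\big[\tfrac\epsilon2(\xi,A(1+\epsilon A)^{-1}\xi)\big],
$$

after a change in the phases of the modes $\xi_n$. By (8), uniformly in $l$ and $\beta$,

$$
Y[yP_\alpha]=-\epsilon D\sum_{p,n\ge1}\frac{u(p)}{p}\,c_{pn}\,\frac{\tilde\mu_n}{1+\omega_n}+O(\epsilon^2). \tag{22}
$$

Here $\tilde\mu=\mu$ for the potential and $\tilde\mu=1-\mu$ for hopping. The same formula with $c_{pn}=\delta_{pn}$ gives $Y_c$.

The $c_{pn}$ are the squared moduli of the unitary matrix relating the modes $\sqrt n\,{\bf x}_n$ in the two frames. Explicitly $c_{pn}=(n/p)|f_{pn}|^2$, where $f_{pn}$ is the $n$th Fourier coefficient of $[(e^{i\theta}+\alpha)/(1+\alpha e^{i\theta})]^p$. Unitarity and Parseval's identity give

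$$
\sum_nc_{pn}=1,\qquad\sum_nn\,c_{pn}\le2pl,\qquad\sum_nc_{pn}/n\le1/l . \tag{23}
$$

Dropping the factors $1+\omega_n$ therefore costs $O(\omega_l)$. Insert (22) in (12), let $\omega_l\to0$, and then let $\epsilon\to0$ from either side. We find

$$
\sum_p\frac{u(p)}p\Big[\sum_nc_{pn}\,\mu_n(\beta)-\int\frac{d\theta}{2\pi}\,\mu_p\big(\beta P_\alpha(\theta)\big)\Big]\to0 . \tag{24}
$$

If $\mu_l(\beta)\to0$, the first term tends to zero by (9) and (23), the modes with $\omega_n>1$ contributing $O(\omega_l)$. Then $\mu_1\to0$ along some sequence of temperatures tending to zero, and (18) applies. The same argument for $1-\mu$ leads to (21). This proves (A).

We turn to (B). In the expansion of (2), a neutral set of charges has weight ${\rm tr}({\cal T}\prod W_{\bf q})\,e^{-U}$. If ${\bf X}(\tau)$ is a step function that jumps by ${\bf q}$ at each charge, then

$$
U=\frac12\iint\nu(\tau-\tau')\,|{\bf X}(\tau)-{\bf X}(\tau')|^2d\tau\,d\tau',\qquad
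\nu_\infty(\tau)=\int_0^\infty\frac{s\,e^{-s|\tau|}}{1+s^2}\,ds , \tag{25}
$$

where $\nu$ is the periodization of $\nu_\infty$. The function $\nu_\infty$ is positive and integrable, and equals $\tau^{-2}+O(\tau^{-4})$ at long times.

One neutral pair of length $d$ has $U=2\Delta L(d)$, with $L''=-\nu$, $L(0)=0$ and $L'(0)=\pi/2$. The second order term of $Z/Z_*$ is thus $mw\lambda^2\zeta$, where $\zeta=\beta\int_0^{\beta/2}e^{-2\Delta L(d)}\,{\rm d}d$. Integrating $\nu-\nu_\infty$ twice gives

$$
L=L_\infty+\ln\frac{\sin(\pi d/\beta)}{\pi d/\beta}+O(d^2/\beta^4),
$$

with $L_\infty=\ln d+{\rm const}+o(1)$ at large $d$. It follows that

$$
\zeta=I\beta+c_1\frac{\Gamma(\frac12-\Delta)}{\Gamma(1-\Delta)}\,\beta^{2-2\Delta}\,[1+o(1)], \tag{26}
$$

where $I$ and $c_1$ are positive constants. The ratio of gamma functions comes from the finite part of $\int_0^\pi(\sin\theta)^{-2\Delta}d\theta$. It is negative for $1/2<\Delta<1$.

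We claim that for $k\ge2$ the coefficient of $\lambda^{2k}$ in $Z/Z_*$ is

$$
m\,\frac{(w\zeta)^k}{k!}+O\big(C^k\beta^{\,k+1-2\Delta}\big). \tag{27}
$$

We use a nearest neighbor estimate of the kind familiar for Coulomb gases [14]. By (25), $U$ is a sum of nonnegative terms, one for each pair of gaps between consecutive charges. Consider two gaps of length at least $d'$, separated by an interval of length $d$ whose total charge has square at least $\Delta$. They contribute at least

$$
\Delta\ln\frac{1+d'}{1+d}-C. \tag{28}
$$

Let each charge select the shorter of its two adjacent gaps. Applying (28) with $d=0$ bounds $e^{-U}$ by $C^k$ times one factor $(1+\text{gap})^{-\Delta}$ for each selection.

A gap selected twice, once, or not at all then integrates to $O(1)$, $O(\beta^{1-\Delta})$, or $\beta$. The largest gap is unselected and is fixed by the others, and the overall position supplies its factor $\beta$. If $2j$ gaps are selected once, then $k-j$ are unselected. The total is $O(C^k\beta^{k-j(2\Delta-1)})$, so all terms with $j\ge1$ belong to the error in (27).

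When $j=0$ the charges form $k$ adjacent pairs. Let $d$ be the length of a pair and $d'\ge d$ its shorter flanking gap. If this pair is charged, (28) supplies an extra factor $C[(1+d)/(1+d')]^\Delta$. The two integrations then give $\beta^{2-2\Delta}$ in place of $\beta$, which again belongs to the error.

If all pairs are neutral, the interaction between pairs is at most $C\sum d/(1+d')\le C\sum[(1+d)/(1+d')]^\Delta$. The weights with and without it obey the same upper bound, so dropping it costs the same error. The sum over charges then gives $mw^k$.

Finally we let the pairs be placed independently, which gives $\zeta^k/k!$. In each added configuration two pairs, of lengths $d_1$ and $d_2$, have their relative position confined to a range $O(d_1+d_2)$. This also gives $\beta^{2-2\Delta}$ in place of $\beta$, and (27) follows.

For small $\lambda^2\beta$, summing (27) gives $\ln Z=\ln(Z_*m)+w\lambda^2\zeta+O(\lambda^4\beta^{3-2\Delta})$. Choose $\beta=\eta/\lambda^2$ with $\eta$ small and fixed. The extensive term of (26) cancels in (3), and $2^{2-2\Delta}<2$. So for small $\lambda$ there is a $c_2>0$ with

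$$
\sigma(\beta)\le\ln(Z_*m)-c_2\,\eta\,\beta^{1-2\Delta}. \tag{29}
$$

Since $\Delta<1$, the last term exceeds $\pi D/3\beta$ in magnitude when $\lambda$ is small enough. The first inequality in (A) then proves (B). Perturbation theory is needed only up to this temperature, far above the scale at which the coupling becomes strong.

Yi and Kane suggested that other non symmorphic lattices should have intermediate phases. Results (A) and (B) supply a test. Take a bipartite graph of constant coordination with $m=m_*$, whose bond vectors have equal length and meet at angles of at least $60^\circ$. Weak hopping gives (6) whenever $1/2<|{\bf R}|^2<1$ and the volume per site is at least one.

An example is the three-coordinated Laves graph. It is bipartite, has bonds along $\langle110\rangle$, and occupies a smallest orbit of $I4_132$, with $m_*=4$ [15]. Its volume per site is $2\sqrt2\,|{\bf R}|^3$. It therefore has an intermediate phase for all $1/2<|{\bf R}|^2<1$.

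The lattices (4) also describe a Coulomb blockaded island on resonance [4,16], coupled to $N$ channels with Luttinger parameter $2g$ [8]. For four channels, (C) gives a zero temperature conductance strictly between zero and its ballistic value for Luttinger parameters from $3/4$ to $4/3$. It applies to nearly closed contacts for $2g\le1$ and to nearly open contacts for $2g\ge1$.

Our result has limits. The constant $\delta$ is not explicit, and we have not shown that the mobility converges to a universal value. For odd $N$, including the planar honeycomb lattice, the point $\phi_j=\pi$ is fixed by every symmetry and $m_*=1$. The upper bound on $\mu$ still follows for weak hopping with $1/2<|{\bf R}_j|^2<1$ and $\Omega\ge2$. The lower bound would require excluding localization at that point, the center of a hexagon, and remains open.

To summarize, the particle can be free only if its entropy is at least $\ln\Omega$, and localized only if it is at least $\ln m_*$. On the generalized honeycomb lattices in odd dimension $D\ge3$, the limit with the smaller entropy flows below both thresholds. This establishes the intermediate phase throughout the predicted window, and beyond it for odd $D\ge11$.

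---

[1] A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) **149**, 374 (1983).

[2] A. Schmid, Phys. Rev. Lett. **51**, 1506 (1983); M. P. A. Fisher and W. Zwerger, Phys. Rev. B **32**, 6190 (1985).

[3] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[4] H. Yi and C. L. Kane, Phys. Rev. B **57**, R5579 (1998); cond-mat/9602099.

[5] I. Affleck, M. Oshikawa and H. Saleur, Nucl. Phys. B **594**, 535 (2001). The entropies of the free and localized boundary states are computed there.

[6] H. Yi, Phys. Rev. B **65**, 195101 (2002).

[7] N. Paris, N. Dupuis and C. Mora, Phys. Rev. Lett. **136**, 066501 (2026).

[8] N. Paris, O. Bouverot-Dupuis and C. Mora, arXiv:2607.07797.

[9] I. Affleck and A. W. W. Ludwig, Phys. Rev. Lett. **67**, 161 (1991); D. Friedan and A. Konechny, Phys. Rev. Lett. **93**, 030402 (2004).

[10] D. Friedan, A. Konechny and C. Schmidt-Colinet, Phys. Rev. Lett. **109**, 140401 (2012); see also *Can a Quantum Impurity Lose an Infinite Amount of Entropy upon Cooling?*, arXiv:2612.21074.

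[11] S. A. Parameswaran, A. M. Turner, D. P. Arovas and A. Vishwanath, Nature Phys. **9**, 299 (2013).

[12] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[13] R. F. Streater and A. S. Wightman, *PCT, Spin and Statistics, and All That* (Benjamin, New York, 1964).

[14] J. Gunson and L. S. Panta, Commun. Math. Phys. **52**, 295 (1977).

[15] *International Tables for Crystallography*, Vol. A, space group No. 214, position 8a.

[16] A. Furusaki and K. A. Matveev, Phys. Rev. B **52**, 16676 (1995).
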